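\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Sk}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SL}{\mathrm{SL}_2}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Representations with trivial classical shadow]
{Skein algebra representations with trivial classical shadow come from the Witten-Reshetikhin-Turaev theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
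Bonahon and Wong proved that the Witten-Reshetikhin-Turaev representation of the Kauffman skein algebra is irreducible and has trivial classical shadow. We prove a converse. Modulo a large prime $p$, the irreducible representations of level $N$ with trivial shadow are exactly the composition factors of the Witten-Reshetikhin-Turaev representation of level $Np$. We determine their asymptotic multiplicities. We also prove the converse for every simple Lie algebra, on surfaces with one boundary component.
\end{abstract}
\maketitle

Let $S$ be a closed oriented surface of genus $g\geq2$, and let $A$ be a primitive $2N$--root of unity with $N$ odd. We call $N$ the level. The Kauffman skein algebra $\Sk^A(S)$ has two classical sources of finite-dimensional representations. The older one is the Witten-Reshetikhin-Turaev topological quantum field theory \cite{Wit, RT, BHMV}, which gives a single representation $V_N$. The other one is the geometry of the $\SL(\C)$--character variety. Bonahon and Wong \cite{BW1, BW3} attached a point of this variety to each irreducible representation, its \emph{classical shadow}, and showed that every point occurs.

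Over an irreducible character there is exactly one irreducible representation, of dimension $N^{3g-3}$. This was proved generically by Frohman, Kania-Bartoszynska and L\^e \cite{FKL1, FKL2}, and at every irreducible character by Ganev, Jordan and Safronov \cite{GJS}. Their methods do not reach the trivial character, where the variety is most singular. This is where $V_N$ lies: Bonahon and Wong \cite{BW} proved that $V_N$ is irreducible with trivial shadow. They also noted that it seems to have little in common with the representations obtained from geometry.

We show that the Witten-Reshetikhin-Turaev theory accounts for all the irreducible representations with trivial shadow, provided that its level is allowed to vary. Let $p$ be a prime not dividing $2N$, and let $\eta$ be a primitive $p^r$--root of unity. Then $A\eta$ is a primitive $2Np^r$--root of unity, and it is congruent to $A$ modulo any prime above $p$. The representation $V_{Np^r}$ of $\Sk^{A\eta}(S)$ therefore reduces to a representation $\overline V_{Np^r}$, in characteristic $p$, of the skein algebra of level $N$.

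\begin{thm}
\label{thm:ConverseIntro}
For every sufficiently large prime $p$ and every $r\geq1$, the composition factors of $\overline V_{Np^r}$ are exactly the reductions $\overline L$ of the irreducible representations $L$ of $\Sk^A(S)$ whose classical shadow is trivial.
\end{thm}

For large $p$, these reductions are irreducible and pairwise non-isomorphic. Thus the single representation $V_{Np}$ determines how many irreducible complex representations lie over the trivial character, and what their dimensions are.

The multiplicities relate the two sources of representations. Let irreducible characters tend to the trivial one along a curve. The corresponding representations have a limit, of dimension $N^{3g-3}$. We write $m_L$ for the multiplicity of $L$ in this limit. It is positive, and it does not depend on the curve (Lemma~\ref{lem:Limit}).

\begin{thm}
\label{thm:MultIntro}
For large $p$ and every $r\geq 1$, the multiplicity of $\overline L$ in $\overline V_{Np^r}$ satisfies
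$$
\frac{[\overline V_{Np^r}:\overline L]}{\dim V_{Np^r}}=\frac{m_L}{N^{3g-3}}+O(p^{-r}),
$$
where the implied constant depends only on $g$ and $N$.
\end{thm}

In other words, the reduced Witten-Reshetikhin-Turaev representation is asymptotically proportional, in the Grothendieck group, to the limit of the geometric representations.

The argument does not depend on any description of the representations $L$, and this allows us to go beyond $\SL$. Let $G$ be a simply connected simple complex Lie group, and let $\Sigma$ be a surface of genus $g\geq1$ with one boundary component. We consider the skein algebra $\Sk_G^\zeta(\Sigma)$, in its form as a quantum moduli algebra, at a root of unity $\zeta$ of odd order $N$. The definition and the usual coprimality conditions on $N$ are recalled in \S\ref{sec:G}. There is now one Witten-Reshetikhin-Turaev representation $V_M(\lambda)$ of level $M$ for each color $\lambda$ of the boundary.

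\begin{thm}
\label{thm:GIntro}
For every sufficiently large prime $p$ and every $r\geq1$, the composition factors of the representations $\overline V_{Np^r}(\lambda)$ are exactly the reductions of the irreducible representations of $\Sk_G^\zeta(\Sigma)$ whose classical shadow is trivial.
\end{thm}

This includes the representations that factor through the closed surface. For these, we do not prove that the color $\lambda=0$ suffices in higher rank. In all three theorems, we do not make the lower bound on $p$ explicit.

The closest earlier work is that of Gilmer and Masbaum \cite{GM}, who decomposed the reduction of $V_p$ modulo $p$ as a representation of the mapping class group. This is the case $N=1$, in which the skein algebra becomes commutative and has a single irreducible representation with trivial shadow. Theorem~\ref{thm:MultIntro} can also be viewed as a $p$--adic counterpart of the theorem of March\'e and Narimannejad \cite{MN} on the limit of normalized traces of curve operators. In higher rank, the known results concern centers and generic representations, as in \cite{GJS, BFR2, Div}. We rely on the description of the center by Baseilhac, Faitg and Roche \cite{BFR2}.

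The proofs play the two theorems of \cite{BW} against each other. Because $V_{Np^r}$ has trivial shadow, the algebra of operators that it defines is supported, modulo $p$, on the $r$--th Frobenius neighborhood of the trivial character. Because $V_{Np^r}$ is irreducible, this algebra is large enough to fill a definite proportion of that neighborhood. If it missed one of the $\overline L$, it would be confined to a hypersurface, where there is not enough room. The estimate behind the last step is borrowed from Monsky's treatment of the Hilbert-Kunz function \cite{Mon}. It also has a consequence in characteristic $0$: the kernel of a fixed non-zero skein occupies a proportion $O(p^{-r})$ of $V_{Np^r}$ (Theorem~\ref{thm:Kernel}).

\section{The Kauffman skein algebra and its reductions}
\label{sec:Kauffman}

Let $R$ be a commutative ring with a unit $A$. The algebra $\Sk^A_R(S)$ is the $R$--module spanned by framed links in $S\times[0,1]$ modulo the Kauffman relations, with the product given by stacking. It is free with basis the multicurves of $S$, it is compatible with every change of $R$, and it is finitely generated as an $R$--algebra \cite{Bul, PS}. We omit $R$ when it is the field $\Qb\subset\C$ of algebraic numbers.

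Let $X(S)$ be the $\SL$--character variety of $S$. Let $T_n$ be the Chebyshev polynomial defined by $T_n(t+t^{-1})=t^n+t^{-n}$. The following facts are proved over $\C$ in the references, and they descend to $\Qb$.

\begin{lem}
\label{lem:Center}
Let $A$ be a primitive $2N$--root of unity with $N$ odd.
\begin{enumerate}
\item The algebra $\Sk^A(S)$ has no zero divisors \cite{PS}.
\item The variety $X(S)$ is irreducible and normal, of dimension $6g-6$; see for instance \cite{HSS}. Its coordinate ring is generated by the traces $\Tr_\gamma$ along finitely many simple closed curves $\gamma_1,\dots,\gamma_s$ \cite{Bul, PS}.
\item This coordinate ring is isomorphic to the center of $\Sk^A(S)$, by a map sending $-\Tr_\gamma$ to $T_N([\gamma])$ for each simple closed curve $\gamma$ \cite{BW1, FKL1}.
\item As a module over its center, $\Sk^A(S)$ is finitely generated of rank $N^{6g-6}$ \cite{FKL1, FKL2}. \qed
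\end{enumerate}
\end{lem}

The classical shadow of an irreducible representation is its central character. The maximal ideal of the trivial character is generated by the elements
$$
f_j=T_N([\gamma_j])+2,\qquad j=1,\dots,s.
$$
The quotient of $\Sk^A(S)$ by the $f_j$ is finite-dimensional. So there are finitely many irreducible complex representations with trivial shadow, and all are defined over~$\Qb$.

Let $A'$ be a primitive $2M$--root of unity with $M\geq3$ odd. The Witten-Reshetikhin-Turaev representation $\rho_M\colon\Sk^{A'}(S)\to\End(V_M)$ is defined over $\Q(A')$.

\begin{lem}[\cite{BW}]
\label{lem:BW}
The representation $\rho_M$ is irreducible, and $T_M([\gamma])$ acts by $-2$ for every simple closed curve $\gamma$. \qed
\end{lem}

A basis of $V_M$ is indexed by even weights at most $M-2$ on the $3g-3$ edges of a trivalent graph. At each vertex, the weights must satisfy the triangle inequalities and have sum at most $2M-4$ \cite{BHMV}. When $M\geq9$, any choice of even weights in $[M/4,M/2]$ is allowed. Hence there is a constant $c>0$, depending only on $g$, with
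\begin{equation}
\label{eq:Dim}
\dim V_M\geq cM^{3g-3}.
\end{equation}

We now make reduction precise. For each prime $p$, choose a valuation ring $\mathfrak O$ of $\Qb$ whose residue field $k$ has characteristic $p$. No constant below depends on this choice. For a number field $K$, which we take as large as needed, $O=\mathfrak O\cap K$ is a discrete valuation ring. If an $O$--algebra acts on a finite-dimensional $K$--vector space $W$ and preserves a lattice $W_O$, the \emph{reduction} of $W$ is $\overline W=W_O\otimes_Ok$. By the Brauer-Nesbitt theorem, its composition factors and their multiplicities do not depend on the lattice.

\begin{lem}
\label{lem:Order}
The image $\Lambda_O$ of $\Sk_O^{A'}(S)$ under $\rho_M$ is a free $O$--module of rank $(\dim V_M)^2$. In particular, it preserves a lattice in $V_M$.
\end{lem}

\begin{proof}
The trace of the operator of a link is the invariant of that link in $S\times S^1$. The surgery formula expresses this invariant as a linear combination of Kauffman brackets of links in $S^3$, with coefficients that do not depend on the link. So there is an integer $b\neq0$ with $b\,\Tr(\Lambda_O)\subset O$.

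By Lemma~\ref{lem:BW} and Burnside's theorem, $\Lambda_O$ contains a basis of $\End(V_M)$. Then $b\Lambda_O$ lies in the $O$--span of the dual basis for the trace form. Therefore $\Lambda_O$ is finitely generated, and it is torsion-free of the stated rank.
\end{proof}

When $M=Np^r$ and $A'=A\eta$, the elements $A$ and $A'$ have the same image in $k$. Thus $\overline V_M$ is a module over $\Sk_k^{A'}(S)=\Sk_k^A(S)$.

\section{Counting composition factors in a Frobenius neighborhood}
\label{sec:Count}

This section is purely algebraic. Let $R$ be obtained from the ring of integers of a number field by inverting a non-zero integer. To \emph{enlarge $R$} is to pass to a finite extension of the field and invert finitely many more primes. For all large $p$, the ring $R$ is contained in $\mathfrak O$ and so maps to $k$.

Let $\cA$ be a finitely generated torsion-free $R$--algebra. Subscripts denote extension of scalars. We make the following hypothesis.

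\medskip
\noindent(H) \emph{The algebra $\cA_{\Qb}$ has no zero divisors, and is a finitely generated module over its center $Z$. The center is a normal finitely generated $\Qb$--algebra of dimension $d\geq1$.}
\medskip

Over the fraction field of $Z$, the algebra $\cA_{\Qb}$ becomes central simple, of some dimension $n^2$. Fix a maximal ideal $x$ of $Z$, and let $L_1,\dots,L_t$ be the irreducible representations of $\cA_{\Qb}$ annihilated by $x$.

After enlarging $R$, we can assume that $Z$ comes from a finitely generated central subalgebra $Z_R\subset\cA$, and that $x$ comes from a homomorphism $Z_R\to R$. We use the letter $x$ for its kernel over any base. We can also assume that $\cA$ is a finite $Z_R$--module. Indeed, choose module generators over $\Qb$, including $1$. Only finitely many denominators are needed to express their products with the algebra generators of~$\cA$.

In the same way, we can assume that $\cA/x\cA$ is a free $R$--module, with a nilpotent ideal whose quotient is a product of $t$ matrix algebras over $R$. Consequently, for large $p$, the reductions $\overline L_i$ are irreducible and pairwise non-isomorphic, and they are all the irreducible $\cA_k$--modules annihilated by $x$.

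\subsection{Limits of generic representations}

A \emph{degeneration at $x$} is a representation $\sigma$ of $\cA_{\Qb}$ by $n\times n$ matrices over $\Qb[[\epsilon]]$ which is absolutely irreducible over $\Qb((\epsilon))$, and whose specialization $\sigma_0$ at $\epsilon=0$ is annihilated by $x$.

Let $Z^h$ be the henselization of $Z$ at $x$. Since $Z$ is normal, $Z^h$ is a domain. Idempotents lift in finite algebras over a henselian local ring. So $\cA^h=\cA_{\Qb}\otimes_ZZ^h$ contains idempotents $e_1,\dots,e_t$ with
$$
\dim e_iL_j=\delta_{ij}.
$$
Over the fraction field of $Z^h$, the algebra $\cA^h$ is again central simple of dimension $n^2$. Let $m_i$ be the reduced trace of $e_i$ in this algebra. It is the rank of the $n\times n$ matrix that $e_i$ becomes over a splitting field.

\begin{lem}
\label{lem:Limit}
Each $m_i$ is a positive integer. Degenerations at $x$ exist, and $[\sigma_0:L_i]=m_i$ for every such degeneration $\sigma$.
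\end{lem}

\begin{proof}
The finite torsion-free $Z$--module $\cA_{\Qb}$ embeds in a free module, and $Z^h$ is flat over $Z$. So $\cA^h$ is torsion-free over $Z^h$. Hence $e_i$ remains non-zero over the fraction field, and $m_i\geq1$.

We use standard facts on the Azumaya locus \cite[\S III.1]{BG}. It is a dense open subset of $\operatorname{Spec}Z$. An absolutely irreducible representation has dimension $n$ exactly when its central character lies in this locus, and its character is then the specialization of the reduced trace. The reduced trace takes values in $Z$ by normality.

Choose a formal curve $Z\to\Qb[[\epsilon]]$ centered at $x$, whose generic point is in the Azumaya locus. Since $\Qb((\epsilon))$ has trivial Brauer group, $\cA_{\Qb}\otimes_Z\Qb((\epsilon))$ is a matrix algebra. The finite algebra $\cA_{\Qb}\otimes_Z\Qb[[\epsilon]]$ preserves a lattice in its standard representation. This gives a degeneration.

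For any degeneration $\sigma$, the central character $Z\to\Qb[[\epsilon]]$ extends to $Z^h$, so that $\sigma$ extends to $\cA^h$. Then $[\sigma_0:L_i]=\Tr\,\sigma(e_i)=m_i$.
\end{proof}

\subsection{The main estimate}

\begin{prop}
\label{prop:Count}
Assume {\upshape(H)}. Let $f_1,\dots,f_s\in x$ generate an ideal of finite codimension in $Z$, and let $z_0\in Z$ be non-zero. There is a constant $C$ with the following property, for all large $p$ and all $r\geq1$. If $\Lambda$ is a finite-dimensional quotient algebra of $\cA_k$ in which $x$ is nilpotent and $f_j^{p^r}=0$ for every $j$, then
\begin{enumerate}
\item $\dim\Lambda/z_0\Lambda\leq Cp^{r(d-1)}$;
\item the multiplicity of each $\overline L_i$ in the left module $\Lambda$ satisfies
$$
\Bigl|\,[\Lambda:\overline L_i]-\frac{m_i}{n}\dim\Lambda\,\Bigr|\leq Cp^{r(d-1)}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
We first make finitely many choices in characteristic $0$.

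The ring $Z^h$ is a direct limit of \'etale neighborhoods of $x$. We can therefore find a domain $Z'$, \'etale over $Z$, with a maximal ideal $x'$ above $x$, such that the idempotents $e_i$ are defined in $\cA'=\cA_{\Qb}\otimes_ZZ'$.

Over the fraction field of $Z'$, the right $\cA'$--modules $(e_i\cA')^{\oplus n}$ and $(\cA')^{\oplus m_i}$ both have dimension $m_in^2$. They are then modules over a central simple algebra, so they are isomorphic. Clearing denominators gives a non-zero $z\in Z'$ and homomorphisms
$$
u_i\colon(e_i\cA')^{\oplus n}\to(\cA')^{\oplus m_i},\qquad
w_i\colon(\cA')^{\oplus m_i}\to(e_i\cA')^{\oplus n}
$$
such that $u_iw_i$ and $w_iu_i$ are multiplication by $z$. After multiplying the $u_i$ by central elements, we can take the same $z$ for every $i$, and assume that $z\in z_0x'$.

The local ring of $Z'/(z)$ at $x'$ has dimension $d-1$, and the $f_j$ generate an ideal of finite colength in it. Since $\Qb$ is infinite, $d-1$ general linear combinations $y_1,\dots,y_{d-1}$ of the $f_j$ form a system of parameters. After inverting an element outside $x'$, the ideal $(z,y_1,\dots,y_{d-1})$ of $Z'$ contains a power of $x'$.

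Enlarge $R$ so that all these objects and relations are defined over it. In particular, we have an \'etale $Z_R$--algebra $Z'_R$, with a homomorphism $Z'_R\to R$ extending that of $Z_R$. The quotient $\cA'_R/(z,y_1,\dots,y_{d-1})$ is generated as an $R$--module by some finite number $C_0$ of elements.

Now let $p$ be large, and let $\Lambda$ be as in the statement. It is a quotient of $\cA_k/x^a\cA_k$ for some $a$. By \'etaleness, $Z_k/x^a=Z'_k/x'^a$. So $\Lambda$ is also a quotient of $\cA'_k$.

The $f_j$ are central and $k$ has characteristic $p$. Each $y_l^{p^r}$ is thus a linear combination of the $f_j^{p^r}$, and vanishes in $\Lambda$. It follows that $\Lambda/z\Lambda$ is a module over the truncated polynomial ring
$$
k[y_1,\dots,y_{d-1}]/\bigl(y_1^{p^r},\dots,y_{d-1}^{p^r}\bigr).
$$
By Nakayama's lemma, it is generated by $C_0$ elements. Therefore
$$
\dim\Lambda/z\Lambda\leq C_0\,p^{r(d-1)}.
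$$
Since $z_0$ divides $z$, this proves (1).

Tensoring $u_i$ and $w_i$ with $\Lambda$ gives linear maps between $(e_i\Lambda)^{\oplus n}$ and $\Lambda^{\oplus m_i}$, whose two compositions are multiplication by $z$. Since $m_i\leq n$ and $e_i\Lambda$ is a direct summand of $\Lambda$, each of these maps has a cokernel of dimension at most $n\dim\Lambda/z\Lambda$. Hence
$$
|\,n\dim e_i\Lambda-m_i\dim\Lambda\,|\leq nC_0\,p^{r(d-1)}.
$$
All composition factors of $\Lambda$ are among the $\overline L_j$, and $\dim e_i\overline L_j=\delta_{ij}$. So $\dim e_i\Lambda=[\Lambda:\overline L_i]$, which proves (2).
\end{proof}

\section{The Witten-Reshetikhin-Turaev representation modulo $p$}
\label{sec:Main}

By Lemma~\ref{lem:Center}, the algebra $\cA=\Sk^A_{\Z[A]}(S)$ satisfies (H), with $d=6g-6$ and $n=N^{3g-3}$. Let $x$ be the ideal of the trivial character, with its generators $f_j=T_N([\gamma_j])+2$. For $L=L_i$, put $m_L=m_i$. The next statement contains Theorems~\ref{thm:ConverseIntro} and~\ref{thm:MultIntro}.

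\begin{thm}
\label{thm:Main}
There are constants $p_0$ and $C$, depending only on $g$ and $N$, such that the following holds for every prime $p\geq p_0$ and every $r\geq1$. The composition factors of $\overline V_{Np^r}$ are exactly the reductions of the irreducible representations $L$ of $\Sk^A(S)$ with trivial classical shadow, and
$$
\left|\frac{[\overline V_{Np^r}:\overline L]}{\dim V_{Np^r}}-\frac{m_L}{N^{3g-3}}\right|\leq\frac C{p^r}.
$$
\end{thm}

\begin{proof}
Put $M=Np^r$. Let $\Lambda_O$ be as in Lemma~\ref{lem:Order}, and let $\Lambda=\Lambda_O\otimes_Ok$. This is a quotient algebra of $\cA_k$, of dimension $(\dim V_M)^2$. It matters here that we reduce the algebra $\Lambda_O$ itself, because its image in $\End(\overline V_M)$ may be much smaller.

Modulo $p$, we have $T_{p^r}(t)\equiv t^{p^r}$. Since $T_M=T_{p^r}\circ T_N$, this gives the identity
$$
f_j^{p^r}=T_M([\gamma_j])+2
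$$
in $\cA_k$. The right-hand side already vanishes in $\Lambda_O$, by Lemma~\ref{lem:BW}. So $f_j^{p^r}=0$ in $\Lambda$. In particular $x$ is nilpotent in $\Lambda$, and every composition factor of $\overline V_M$ is one of the $\overline L$.

As a left module, $\Lambda_O$ is a lattice in a direct sum of $\dim V_M$ copies of $V_M$. By the Brauer-Nesbitt theorem,
$$
[\Lambda:\overline L]=\dim V_M\cdot[\overline V_M:\overline L].
$$
Apply Proposition~\ref{prop:Count}(2), and divide by $\dim\Lambda=(\dim V_M)^2$. By \eqref{eq:Dim}, the error is bounded by a constant multiple of $p^{r(6g-7)}/p^{r(6g-6)}=p^{-r}$. This is the stated inequality.

Finally, $m_L\geq1$ by Lemma~\ref{lem:Limit}. The inequality thus forces $[\overline V_M:\overline L]>0$ as soon as $p>CN^{3g-3}$.
\end{proof}

The same algebra $\Lambda$ controls the complex representation $\rho_M$. Let $a$ be an indeterminate. A skein $\xi\in\Sk^a_{\Z[a^{\pm1}]}(S)$ acts on $V_M$ through the specialization $a=A'$.

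\begin{thm}
\label{thm:Kernel}
Fix an odd integer $N\geq1$ and a non-zero skein $\xi\in\Sk^a_{\Z[a^{\pm1}]}(S)$. There is a constant $C$ such that, for all large primes $p$ and all $r\geq1$,
$$
\dim\ker\rho_{Np^r}(\xi)\leq C\,p^{-r}\dim V_{Np^r}.
$$
\end{thm}

\begin{proof}
The minimal polynomial of $A$ does not vanish at $A'=A\eta$. After dividing $\xi$ by a power of this polynomial, we can assume that its specialization $\xi_A\in\cA$ is non-zero. By (H), there is an element $\xi'\in\cA_{\Qb}$ such that $z_0=\xi_A\xi'$ is central and non-zero.

With the notation of the previous proof, $z_0\Lambda\subset\xi\Lambda$ for large $p$. Hence
$$
\dim V_M\cdot\dim\ker\rho_M(\xi)=\operatorname{rank}_O\Lambda_O/\xi\Lambda_O\leq\dim\Lambda/\xi\Lambda\leq\dim\Lambda/z_0\Lambda.
$$
We conclude by Proposition~\ref{prop:Count}(1) and \eqref{eq:Dim}.
\end{proof}

\section{Skein algebras for other simple Lie groups}
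\label{sec:G}

Let $G$ be simple and simply connected, with rank $\ell$, with $\nu$ positive roots and with Coxeter number $h$. Let $P\supset Q$ be its weight and root lattices, let $D$ be the exponent of $P/Q$, and let $\delta$ be the half-sum of the positive roots. Short roots have squared length $2$, and the quantum parameter is $q=v^D$.

Call an integer \emph{admissible} if it is odd, at least $3$, prime to $D$, and prime to $3$ in type $G_2$. Fix an admissible $N$ and a primitive $N$--root of unity $\zeta$. Let $\Sigma$ have genus $g\geq1$ and one boundary component.

\subsection{The algebra and its center}

Let $\cO$ be Lusztig's integral form of the quantum coordinate ring of $G$, over $\Z[v^{\pm1}]$. The \emph{graph algebra} $\cL$ is the module $\cO^{\otimes2g}$, with its product twisted by $R$--matrices \cite{AS, BFR1}. Lusztig's quantum group acts on $\cL$ by conjugation, and we define $\Sk_G(\Sigma)$ to be the subalgebra of invariants. For generic $v$, this is the skein algebra of ribbon graphs in $\Sigma\times[0,1]$ \cite{BFR1}. Its specialization at $v=\zeta$, over $\Qb$, is $\Sk_G^\zeta(\Sigma)$.

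We use three standard facts.

\smallskip
(a) The module $\cO$ is filtered by the tensor products $\nabla(\lambda^*)\otimes\nabla(\lambda)$ of dual Weyl modules, and $\cL$ has a filtration by dual Weyl modules over $\Z[v^{\pm1}]$; see \cite[Ch.~27, 29]{Lus1} and \cite{Kan}. Taking invariants in $\cL$ therefore commutes with every extension of scalars.

\smallskip
(b) Let $v$ be specialized to a root of unity of admissible order $M$. Lusztig's Frobenius map \cite[Ch.~35]{Lus1} gives an equivariant central embedding $\Fr_M$ of $\Z[G^{2g}]$ in the specialization of $\cL$, defined over the cyclotomic integers. The \emph{classical shadow} of an irreducible representation is the point of $G^{2g}/\!/G$ by which the invariant functions act.

\smallskip
(c) The quantum trace of the holonomy along $\partial\Sigma$ defines a homomorphism $\chi\mapsto c_\chi$ from the character ring of $G$ to the center of $\Sk_G(\Sigma)$. Put $\chi^{(N)}(t)=\chi(t^N)$, and let $\partial\colon G^{2g}\to G$ be the boundary holonomy. At $v=\zeta$, one has $c_{\chi^{(N)}}=\Fr_N(\chi\circ\partial)$. This is the compatibility of the quantum moment map with the Frobenius map \cite{GJS, BFR2}.

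\smallskip
Let $\cL^\zeta$ be the specialization of $\cL$ at $v=\zeta$ over $\C$. Let $\cL^u\subset\cL^\zeta$ consist of the invariants of the small quantum group. The group $G$ acts on $\cL^u$, and $(\cL^u)^G=\Sk_G^\zeta(\Sigma)\otimes\C$.

\begin{lem}[{\cite[Theorems 1.2 and 1.4]{BFR2}}]
\label{lem:BFR}
The algebra $\cL^\zeta$ has no zero divisors, and is a finite module over $Z_0=\Fr_N(\C[G^{2g}])$. The center of $\cL^u$ is integrally closed, and is generated by $Z_0$ and the elements $c_\chi$. \qed
\end{lem}

\begin{lem}
\label{lem:GCenter}
For a suitable enlargement $R$ of $\Z[\zeta]$, the algebra $\cA=\Sk_G(\Sigma)\otimes R$ is finitely generated and torsion-free, and satisfies {\upshape(H)} with $d=(2g-1)\dim G$. The center of $\cA_\C$ is finite over $Z_0^G$, and is generated by $Z_0^G$ and the $c_\chi$.
\end{lem}

\begin{proof}
The algebra $\cO$ is finitely generated \cite{Lus2}. So is $\cL$, because twisting does not change the span of the products of two sub-bicomodules. By Lemma~\ref{lem:BFR} and the argument at the start of \S\ref{sec:Count}, $\cL_R$ is a finite $R[G^{2g}]$--module for $R$ large enough. By generic freeness, we can also assume that $\cO_R/R[G]$ is flat over $R$.

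Consider the elements of $\cL_R$ on which the coaction takes values in $\cL_R\otimes R[G]$. They form a finite $R[G^{2g}]$--module with a compatible action of the group scheme $G_R$. By (a), its invariants are $\cA$. Seshadri's theorem \cite[Theorem~2]{Ses} shows that $R[G^{2g}]^G$ is a finitely generated algebra, and that $\cA$ is a finite module over it. As a subalgebra of $\cL_R$, the algebra $\cA$ is torsion-free, and $\cA_\C$ has no zero divisors.

Next, we claim that $\cA_\C$ spans $\cL^u$ over the fraction field of $Z_0$. Choose a point $y\in G^{2g}$ whose coordinates generate a Zariski dense subgroup. Its orbit is closed, and its stabilizer is the center of $G$. This center acts trivially on $\cL^u$, because the weights of $\cL$ lie in $Q$ and $N$ is prime to $D$. The restriction of the equivariant $Z_0$--module $\cL^u$ to the orbit is therefore generated by its invariants. These lift to $\cA_\C$, since $G$ is reductive. So the finite module $\cL^u/Z_0\cA_\C$ has zero fiber at $y$. It is thus a torsion module, which proves the claim.

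It follows that a central element of $\cA_\C$ commutes with all of $\cL^u$. The center of $\cA_\C$ is then the ring of $G$--invariants in the center of $\cL^u$. It is normal by Lemma~\ref{lem:BFR}. Since the $c_\chi$ are invariant, averaging over $G$ shows that it is generated by $Z_0^G$ and the $c_\chi$. Its dimension is that of $G^{2g}/\!/G$. All these properties descend to $\Qb$.
\end{proof}

\subsection{The Witten-Reshetikhin-Turaev representations}

Let $M=Np^r$ with $p$ large, and specialize $v$ to $\zeta\eta$. Let $\cC$ be the fusion category of tilting modules modulo negligible ones \cite{AP}. Its simple objects $W_\lambda$ are indexed by the \emph{alcove}, which consists of the dominant weights with $|\lambda|\leq M-h$. Here $|\lambda|$ is the pairing of $\lambda$ with the highest coroot.

The $W_\lambda$ with $\lambda\in Q$ span a modular category $\cC_Q$, and $\cC=\cC_Q\boxtimes\cE$. The factor $\cE$ is spanned by the invertible transparent objects whose weights are linked to $MP$; see \cite{Le, Saw, Mug}. For $\lambda\in Q$ in the alcove, the Witten-Reshetikhin-Turaev space is
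\begin{equation}
\label{eq:Space}
V_M(\lambda)=\bigoplus_{\mu_1,\dots,\mu_g}\Hom_{\cC}\Bigl(W_\lambda,\bigotimes_{i=1}^gW_{\mu_i}^*\otimes W_{\mu_i}\Bigr),
\end{equation}
where the $\mu_i$ range over the elements of $Q$ in the alcove.

The graph algebra can be formed in any ribbon fusion category, with $\cO$ replaced by the coend $\bigoplus W^*\otimes W$. We write $\cO_\cC$ and $\cL_\cC$ for these objects in $\cC$. By the theorem of Alekseev and Schomerus \cite{AS}, the invariant part of $\cL_{\cC_Q}$ is $\bigoplus_\lambda\End(V_M(\lambda))$.

We spell out how $\Sk_G(\Sigma)$ maps to this algebra, since the construction is needed to compute the shadow. The bounded derived category of the quantum group is the bounded homotopy category of tilting modules \cite{BBM}. Projecting to $\cC$ and taking cohomology gives a braided monoidal functor $F=\bigoplus_iF^i$, from modules to graded objects of $\cC$. It turns short exact sequences into long exact sequences. We extend it to locally finite modules by direct limits.

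A dual Weyl module $\nabla(\lambda)$ has a finite left resolution by tilting modules, which begins with the indecomposable tilting module of highest weight $\lambda$. If $\lambda$ is outside the alcove, this tilting module is negligible. Then $F(\nabla(\lambda^*)\otimes\nabla(\lambda))$ lies in degrees at most $-2$. The alcove is an initial segment for the dominance order, so the filtration of (a) gives
\begin{equation}
\label{eq:F}
F^0(\cO)=\cO_\cC,\qquad F^i(\cO)=0\quad\text{for }i>0.
\end{equation}
Hence $F^0(\cL)=\cL_\cC=\cL_{\cC_Q}\otimes\cL_\cE$. This is an identification of algebras, because the products are defined by the same braidings. Since $\cE$ is symmetric, the counits define a character of $\cL_\cE$. Applying $F^0$ and then this character gives the Witten-Reshetikhin-Turaev representation
$$
\rho_M\colon\Sk_G^{\zeta\eta}(\Sigma)\to\bigoplus_\lambda\End(V_M(\lambda)).
$$
With the usual orientation, the boundary loop $c_\chi$ acts on $V_M(\lambda)$ by $\chi(q^{2(\lambda+\delta)})$.

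\begin{lem}
\label{lem:GWRT}
The homomorphism $\rho_M$ has the following properties.
\begin{enumerate}
\item It is surjective.
\item It sends $\Fr_M(f)$ to the scalar $f(1,\dots,1)$, for every invariant function $f$ on~$G^{2g}$.
\item The image of $\Sk_G(\Sigma)\otimes O$ is a finitely generated $O$--module.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cO_0\subset\cO$ be the sum of the $W_\mu^*\otimes W_\mu$ with $\mu\in Q$ in the alcove. Then $\cO_0^{\otimes2g}$ is a tilting submodule of $\cL$, whose image in $\cC$ is $\cL_{\cC_Q}$. The projection from tilting modules to $\cC$ is full, and (1) follows.

For (2), decompose $\cO$ according to linkage classes. The Frobenius image of $\Qb[G]$ lies in the summands corresponding to weights of $MP$. So $F^0(\Qb[G])$ maps into the part $\cO_\cE$ of $\cO_\cC$. By the second half of \eqref{eq:F}, only degree $0$ components contribute to $F^0$ of the map $\Qb[G]^{\otimes2g}\to\cO^{\otimes2g}$. Thus $F^0$ sends $\Fr_M(f)$ into $\cO_\cE^{\otimes2g}$, and $\rho_M(\Fr_M(f))$ is obtained by applying the counits. The functor $F^0$ preserves counits, and on $\Qb[G]$ the counit is evaluation at $1$.

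For (3), consider the Hopf pairing of $\cO$ with itself, given by the double braiding. It is defined over $\Z[v^{\pm1}]$, and induces an invariant pairing $\omega$ on $\cO^{\otimes2g}$. The functor $F^0$ sends $\omega$ to the corresponding pairing in $\cC$. Let $\beta$ be an invariant element of $\cO_0^{\otimes2g}$. Since $\cE$ is transparent, $\omega(\xi,\beta)$ is the pairing of $\rho_M(\xi)$ with $\rho_M(\beta)$ in $\cC_Q$. That pairing is non-degenerate, because $\cC_Q$ is modular. By the proof of (1), finitely many linear forms $\omega(\,\cdot\,,\beta)$ therefore give coordinates on the target of $\rho_M$. Each of them has bounded denominators on $\Sk_G(\Sigma)\otimes O$, since a multiple of $\beta$ is integral.
\end{proof}

\subsection{The composition factors}

The center now has several maximal ideals above the trivial character. We need to know that each of them receives a definite share of the theory.

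\begin{lem}
\label{lem:GDim}
Fix $\lambda_0\in Q$. There is a constant $c>0$ such that, for all large $M$,
$$
\sum_{\lambda\in\lambda_0+NQ}\bigl(\dim V_M(\lambda)\bigr)^2\geq c\,M^{(2g-1)\dim G}.
$$
\end{lem}

\begin{proof}
Let $G_{\mathrm{ad}}$ be the adjoint group. Filter the algebra $\C[G_{\mathrm{ad}}^g]$ by giving degree $\sum|\mu_i|$ to the Peter-Weyl summand indexed by $(\mu_1,\dots,\mu_g)$. If this degree is at most $(M-h)/2$, all dominant weights of the tensor product in \eqref{eq:Space} lie in the alcove. Its multiplicities in $\cC$ are then the classical ones. So $\dim V_M(\lambda)$ is at least the dimension of the space of highest weight vectors in $\C[G_{\mathrm{ad}}^g]$, for the conjugation action, with weight $\lambda$ and degree at most $(M-h)/2$.

The highest weight vectors span the algebra of invariants of a maximal unipotent subgroup. This algebra has transcendence degree at least $b=g\dim G-\nu$. Choose algebraically independent highest weight vectors $\phi_1,\dots,\phi_b$. Choose also a non-zero highest weight vector $\phi_0$ with weight in $\lambda_0+NQ$. This is possible because every dominant element of $Q$ occurs as a highest weight in $\C[G_{\mathrm{ad}}]$.

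The products $\phi_0\phi_1^{Na_1}\cdots\phi_b^{Na_b}$ are linearly independent, with weights in $\lambda_0+NQ$. They satisfy the degree bound when all the $a_i$ are less than a small fixed multiple of $M$. Hence $\sum_{\lambda\in\lambda_0+NQ}\dim V_M(\lambda)\geq c_1M^b$ for some $c_1>0$.

The alcove has at most $M^\ell$ elements. By the Cauchy-Schwarz inequality, the sum of the squares is at least $c_1^2M^{2b-\ell}$. Finally, $2b-\ell=(2g-1)\dim G$.
\end{proof}

We can now prove Theorem~\ref{thm:GIntro}, which we restate.

\begin{thm}
\label{thm:G}
For every sufficiently large prime $p$ and every $r\geq1$, the composition factors of the representations $\overline V_{Np^r}(\lambda)$ are exactly the reductions of the irreducible representations of $\Sk_G^\zeta(\Sigma)$ with trivial classical shadow.
\end{thm}

\begin{proof}
Let $\cA$ be as in Lemma~\ref{lem:GCenter}, let $Z$ be the center of $\cA_{\Qb}$, and put $M=Np^r$. Choose $\psi_1,\dots,\psi_s\in\Z[G^{2g}]^G$ which generate the ideal of the trivial character over $\Q$. The elements $f_j=\Fr_N(\psi_j)$ generate an ideal of finite codimension in $Z$.

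Lusztig's Frobenius map of order $M$ divides by $M$ the weights and the exponents of the divided powers, and gives $0$ when this division is impossible. Over $k$, it is therefore the composition of the map of order $N$ with the $r$--th power of the Frobenius of $G_k$. Dually, in $\cA_k$,
\begin{equation}
\label{eq:Frob}
\Fr_M(\psi_j)=f_j^{p^r}.
\end{equation}
By Lemma~\ref{lem:GWRT}(2), the $f_j$ act nilpotently on each $\overline V_M(\lambda)$. For large $p$, every $k$--point of the finite algebra $Z_R/(f_1,\dots,f_s)$ is the reduction of a $\Qb$--point. So every composition factor of $\overline V_M(\lambda)$ is the reduction of an irreducible representation with trivial shadow.

Conversely, let $L$ be such a representation, and let $x\subset Z$ be its central character. There is an element $t$ of the maximal torus such that each $c_\chi$ acts on $L$ by $\chi(t)$. Since the shadow is trivial, (c) gives $\chi(t^N)=\chi(1)$ for every $\chi$, so that $t^N=1$. As $N$ is admissible, $(\mu,\lambda)\mapsto\zeta^{2D(\mu,\lambda)}$ is a perfect pairing between $P/NP$ and $Q/NQ$. Thus $t=q^{2(\lambda_0+\delta)}$ at $v=\zeta$, for some $\lambda_0\in Q$.

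Let $\Lambda_O$ be the image of $\Sk_G(\Sigma)\otimes O$, at $v=\zeta\eta$, in
$$
\bigoplus_{\lambda\in\lambda_0+NQ}\End(V_M(\lambda)).
$$
By Lemma~\ref{lem:GWRT}(1) and (3), it is a lattice in this algebra. Its reduction $\Lambda=\Lambda_O\otimes k$ is a quotient of $\cA_k$. Lemma~\ref{lem:GDim} gives $\dim\Lambda\geq c\,p^{rd}$, where $d=(2g-1)\dim G$.

By \eqref{eq:Frob} and Lemma~\ref{lem:GWRT}(2), we have $f_j^{p^r}=0$ in $\Lambda$. For $\lambda\in\lambda_0+NQ$, the scalar by which $c_\chi$ acts on $V_M(\lambda)$ reduces to $\chi(t)$. By the description of the center in Lemma~\ref{lem:GCenter}, all composition factors of $\Lambda$ are annihilated by $x$. So $x$ is nilpotent in~$\Lambda$.

Proposition~\ref{prop:Count} and the Brauer-Nesbitt theorem now give
$$
\sum_{\lambda\in\lambda_0+NQ}\dim V_M(\lambda)\,[\overline V_M(\lambda):\overline L]=[\Lambda:\overline L]=\Bigl(\frac{m_L}n+O(p^{-r})\Bigr)\dim\Lambda,
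$$
where $m_L\geq1$ is the multiplicity of Lemma~\ref{lem:Limit}. The right-hand side is positive for large $p$, so $\overline L$ occurs in some $\overline V_M(\lambda)$. There are only finitely many $L$, so a single lower bound on $p$ works for all of them.
\end{proof}

\end{document}
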